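\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}

\title[Lusztig's formula and two-block central characters]{Lusztig's character formula fails for two-block central characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the irreducible restricted representations of $\mathfrak{sl}_N$ in characteristic $p$ whose Harish-Chandra character has stabilizer $S_k\times S_{N-k}$. They correspond to the irreducible exotic sheaves on $T^*\Gr(k,N)$, the symplectic dual of a resolved two-block Slodowy slice. We show that Lusztig's character formula fails for them already when $k=10$, for every large prime $p$ and all $N$ between a constant multiple of $p^{3/4}\log p$ and $p/2$. The counterexamples are explicit: the highest weight differs from the Steinberg weight in four coordinates, and the formula fails if $N=a+b+18$ and $p\ge 2N-2$ divides $2ab+1$. For each $\varepsilon>0$, a larger fixed $k$ allows $N$ to be as small as $p^{\varepsilon}$. The proof computes an intersection number on a tower of Grassmannians attached to a cyclic quiver.
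\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be an algebraically closed field of characteristic $p>N$. An irreducible representation of $\mathfrak{sl}_N(\F)$ has a $p$-character and a Harish-Chandra character. By work of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{bmr,bmr2,bm}, the representations with a given nilpotent $p$-character and a given integral Harish-Chandra character form the heart of an exotic $t$-structure on coherent sheaves near a Springer fibre. The basic problem is to describe the irreducible objects of this heart.

In \cite{an}, Anno and Nandakumar solve this problem over $\C$ for a nilpotent with two Jordan blocks $(N-k,k)$. There are $\binom Nk$ irreducible objects, and they are built from crossingless matchings in an annulus. In \cite{dny}, Dobrovolska, Nandakumar and Yang use this description to compute the dimensions of the corresponding representations.

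The two blocks can also be put into the other character. Take the $p$-character to be zero, and let the Harish-Chandra character have stabilizer $S_k\times S_{N-k}$. The relevant variety is now $T^*\Gr(k,N)$, which is symplectically dual to the variety studied in \cite{an} (see \cite{blpw}). There are again $\binom Nk$ irreducible objects, and one could hope for an equally uniform answer. Schubert varieties in a Grassmannian have small resolutions \cite{zel}, and their $p$-Kazhdan--Lusztig theory does not depend on $p$ \cite{baine}. Explicit tilting bundles on $T^*\Gr(2,N)$ have been found over $\C$ by Toda and Uehara \cite{tu} for $N=4$, and by Tseu \cite{tseu} in general.

Here we will show that the answer is not uniform in $p$, even if $k$ is fixed. For $J\subset\{1,\dots,N\}$, define a restricted weight $\tau_J$ of $SL_N$ by
$$\langle\tau_J,\alpha_i^\vee\rangle=\begin{cases}0&\text{if } i\in J,\ i+1\notin J,\\ p-2&\text{if } i\notin J,\ i+1\in J,\\ p-1&\text{otherwise.}\end{cases}$$
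Modulo $p$, the weight $\tau_J+\rho$ is the indicator vector of $J$. The modules $L(\tau_J)$ with $|J|=k$ are the irreducible restricted modules with the central character just described.

Let $L_\zeta(\tau)$ be the irreducible module for the quantum group at a primitive $p$-th root of unity $\zeta\in\C$. Its character is computed by affine Kazhdan--Lusztig polynomials, and $\ch L(\tau)\le\ch L_\zeta(\tau)$ coefficientwise for restricted $\tau$. \emph{Lusztig's formula} for $\tau$ is the equality of these two characters (see \cite{lus} and \cite[II.8.22, II.H]{jan}). It holds for all restricted $\tau$ if $p$ is large enough compared with $N$ \cite{ajs}.

\begin{theorem}\label{thm:explicit}
Let $a,b\ge2$ and $N=a+b+18$. Let $p\ge 2N-2$ be a prime dividing $2ab+1$, and put
$$\tau=(p-1)\rho-(p-1)(\omega_1+\omega_{a+9})-\omega_{a+3}-\omega_{N-3}.$$
Then $\dim L(\tau)<\dim L_\zeta(\tau)$.
\end{theorem}

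Here $\tau=\tau_J$ for the ten-element set $J=\{1,\ a+4,\dots,a+9,\ N-2,N-1,N\}$.

\begin{example}
The choice $(a,b)=(5,6)$ gives $SL_{29}$ in characteristic $61$, and $(21,21)$ gives $SL_{60}$ in characteristic $883$. With $a=2$ we get every prime $p\ge89$ with $p\equiv1\pmod4$, for $N=(p+79)/4$.
\end{example}

Call $p$ \emph{exceptional for $\Gr(k,N)$} if Lusztig's formula fails for some $\tau_J$ with $|J|=k$.

\begin{theorem}\label{thm:main}
There is a constant $C$, and for each $\varepsilon>0$ there is an integer $k_\varepsilon$, with the following property. Let $p$ be a sufficiently large prime (depending on $\varepsilon$ in the second case), and let $2k\le N\le p/2$. Then $p$ is exceptional for $\Gr(k,N)$ in each of these cases:
\begin{enumerate}
\item $k\ge10$ and $N\ge Cp^{3/4}\log p$;
\item $k\ge k_\varepsilon$ and $N\ge p^{\varepsilon}$;
\item $k\ge C\log p$.
\end{enumerate}
\end{theorem}

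The first two cases are the main point. They say that no bound on $p$ which is linear in $N$ makes Lusztig's formula true for $\Gr(10,N)$, and that no polynomial bound of fixed degree works for all fixed $k$.

In \cite{w1}, Williamson proved that Lusztig's formula fails for some primes that are exponentially large in $N$. The recent preprint \cite{hex} obtains every large prime with $N=O(\log p)$. These results come from torsion in finite flag varieties, through Soergel's subquotient of the category of representations \cite{soe}, and they assert failure for some regular weight. That route cannot reach our central characters, because the finite flag variety attached to them is $\Gr(k,N)$, where there is no torsion. We do not improve the relation between $N$ and $p$ in \cite{hex}. What is new is that the failure occurs in blocks with only two residues, one of them of bounded multiplicity, and at weights that we can write down. For explicit counterexamples to the related conjecture of James, see Speyer \cite{spe}.

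The rest of the paper is organized as follows.

\subsection{A tower of Grassmannians}
In Section \ref{sec:geom} we attach a nilpotent representation $x$ of the cyclic quiver to a sequence $\ba=(a_1,\dots,a_m)$. We find a type of flag for which the variety of $x$-stable flags is a tower of Grassmannians. Its self-intersection number is, up to sign, the lower right entry $C(\ba)$ of the product $T_{a_1}\cdots T_{a_m}$, where
\begin{equation}\label{eq:T}
T_a=\frac a2\begin{pmatrix}3(a-1)&a-1\\ a-1&a+1\end{pmatrix}.
\end{equation}
The idea of detecting torsion by an Euler number on a smooth fibre is taken from \cite{jmw,w2}.

\subsection{Quiver Hecke algebras and symmetric groups}
In Section \ref{sec:klr} we show that if $p$ divides $C(\ba)$, then a certain weight space of an irreducible module vanishes for the symmetric group but not for the Hecke algebra at a $p$-th root of unity. The link with Section \ref{sec:geom} uses ladder tableaux, as in \cite{llt}.

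\subsection{Irreducible representations of $GL_N$}
In Section \ref{sec:gl} we express the dimension of this weight space in terms of the character of a single module $L(\tau_J)$.

\subsection{Exceptional primes}
In Section \ref{sec:primes} we determine enough prime divisors of the numbers $C(\ba)$ to prove both theorems. The use of arithmetic in semigroups of $2\times2$ matrices follows the appendix to \cite{w1}.

\section{A tower of Grassmannians}\label{sec:geom}

\subsection{A nilpotent representation of the cyclic quiver}

Fix an odd prime $p$, an odd integer $m\ge3$, and integers $a_1,\dots,a_m\ge2$. Define numbers $w(t)$, for $t\ge0$, by
$$w(1)=1,\quad w(4)=a_1+2,\quad w(3j+1)=a_j+4\quad(2\le j\le m),$$
$$w(3j+2)=2\quad(2\le j<m),\qquad w(3m+2)=3.$$
The numbers $w(0)$ and $w(3m+4)$ are arbitrary nonnegative integers, and all other $w(t)$ are zero. Put $N=\sum_t w(t)$, and let $t_1\ge\dots\ge t_N$ be the sequence in which $t$ occurs $w(t)$ times. Also put
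$$\delta_1=1,\qquad\delta_{3j}=\delta_{3j+1}=2\quad(1\le j\le m),\qquad\delta_t=0\ \text{ for all other } t\in\Z.$$

Define $\ell(2u)=up$ and $\ell(2u+1)=up+1$. We say that a positive integer $s$ belongs to \emph{round} $t$ if $\ell(t-1)<s\le\ell(t)$. So an odd round has one element, and an even round has $p-1$ elements.

Let $V$ be the $\Z/p$-graded complex vector space with basis $v_{r,s}$, where $1\le r\le N$, $1\le s\le\ell(t_r)$, and $\deg v_{r,s}=s-1$. Let $E$ be the space of endomorphisms of $V$ of degree $-1$, and $G_V$ the group of graded automorphisms of $V$. Define $x\in E$ by $xv_{r,s}=v_{r,s-1}$, where $v_{r,0}=0$.

\begin{definition}
Let $\bn=(n_1,n_2,\dots)$ be a sequence of nonnegative integers. A \emph{flag of type $\bn$} is an exhaustive chain $0=U_0\subset U_1\subset\cdots$ of graded subspaces of $V$ such that, for $s$ in round $t$, the quotient $U_s/U_{s-1}$ has dimension $n_t$ and lies in degree $s-1$. Let $\widetilde E_\bn$ be the variety of pairs $(y,U_\bullet)$ with $y\in E$ and $yU_s\subset U_{s-1}$ for all $s$. Let $\pi_\bn:\widetilde E_\bn\to E$ be the projection.
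\end{definition}

The variety $\widetilde E_\bn$ is smooth and $\pi_\bn$ is proper. Let $S$ be a small ball around $x$ in an affine subspace of $E$ complementary to the tangent space of the orbit $G_Vx$. Since $\pi_\bn$ is equivariant, $\widetilde S_\bn=\pi_\bn^{-1}(S)$ is smooth. We will use the two types $\bn^0$ and $\bn^1$ given by
$$n^0_t=\#\{r\mid t_r\ge t\},\qquad n^1_t=n^0_t-\delta_t+\delta_{t-2}.$$

\begin{lemma}\label{lem:point}
The manifold $\widetilde S_{\bn^0}$ is a single point, which lies over $x$.
\end{lemma}
\begin{proof}
Let $(y,U_\bullet)\in\widetilde S_{\bn^0}$. Then $U_s\subset\ker y^s$, and $U_s$ has the same graded dimension as $\ker x^s$. Since $y$ is close to $x$, the graded dimension of $\ker y^s$ is at most that of $\ker x^s$. So the two are equal for all $s$, and $y\in G_Vx$. Hence $y=x$ and $U_s=\ker x^s$.
\end{proof}

\subsection{The fibre}

Let $F=\pi_{\bn^1}^{-1}(x)$, with its reduced structure. Put $\bar v_{r,t}=v_{r,\ell(t)}$ and $\bar x\bar v_{r,t}=\bar v_{r,t-1}$. Thus $\bar x$ is $x$ in degree $0$ and $x^{p-1}$ in degree $p-1$. We need three spaces:
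\begin{align*}
V_t&=\mathrm{span}\{\bar v_{r,t}\mid t_r\ge t\},& M_t&=\mathrm{span}\{\bar v_{r,t}\mid t_r=t\},& K_t&=V_t\oplus V_{t-2}\oplus\cdots.
\end{align*}
They are zero for $t\le0$. For $t\ge1$ we have $\dim M_t=w(t)$. Write $W_j=M_{3j+1}$.

\begin{lemma}\label{lem:tower}
The variety $F$ parametrizes the following data, where $Q_0=W_0$:
\begin{enumerate}
\item two-dimensional quotients $Q_j$ of $W_j$, for $1\le j\le m$;
\item two-dimensional quotients $R_j$ of $Q_{j-1}\oplus Q_j$, for $1\le j\le m$.
\end{enumerate}
In particular, $F$ is smooth, projective and connected.
\end{lemma}
\begin{proof}
For $2\le i\le p-1$, the map $x$ is an isomorphism from degree $i$ to degree $i-1$. Let $U_\bullet\in F$. At the end of an even round, the components of the flag in degrees $1,\dots,p-1$ have the same dimension, and $x$ maps each of them into the preceding one. So these components are identified by $x$.

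Let $\bar U_t$ be the component of $U_{\ell(t)}$ in degree $0$ if $t$ is odd, and in degree $p-1$ if $t$ is even. We have shown that $U_\bullet$ is the same thing as a collection of subspaces
$$\bar U_t\subset K_t\ \text{ of codimension }\delta_t,\qquad\text{with}\quad\bar U_{t-2}+\bar x\bar U_{t+1}\subset\bar U_t\ \text{ for all }t.$$
We go through these conditions. If $\delta_t=0$, then $\bar U_t=K_t$ and the inclusion is automatic. This covers all $t\equiv2\pmod3$ and all $t>3m+1$.

If $t=3j+1$ with $0\le j\le m$, the inclusion says that $\bar U_t\supset K_{t-2}+\bar xK_{t+1}$. The quotient of $K_t$ by this subspace is $W_j$. So $\bar U_t$ amounts to a quotient $Q_j$ of $W_j$ of dimension $\delta_t$.

If $t=3j$ with $1\le j\le m$, then $M_t=0$, so $K_t=K_{t-2}\oplus\bar xV_{t+1}$. By the previous case, $\bar U_{t+1}$ is the direct sum of $K_{t-1}$ and the kernel of $V_{t+1}\to Q_j$, and $\bar xK_{t-1}\subset\bar U_{t-2}$. Therefore
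$$K_t/(\bar U_{t-2}+\bar x\bar U_{t+1})=Q_{j-1}\oplus Q_j,$$
and $\bar U_t$ amounts to a two-dimensional quotient $R_j$ of this space.
\end{proof}

\subsection{The normal bundle}

Let $P_t=K_t/\bar U_t$, a vector bundle on $F$. Thus $P_{3j}=R_j$ for $1\le j\le m$, $P_{3j+1}=Q_j$ for $0\le j\le m$, and all other $P_t$ vanish. Let $\mathcal N$ be the normal bundle of $F$ in $\widetilde S_{\bn^1}$, and let $L_j=\ker(W_j\to Q_j)$.

\begin{lemma}\label{lem:normal}
In the Grothendieck group of vector bundles on $F$,
$$\mathcal N=\sum_{j=1}^m\Hom(R_j,L_j)+\sum_{j=2}^m\Hom(Q_j,M_{3j+2}).$$
Moreover, $\operatorname{rk}\mathcal N=\dim F$.
\end{lemma}
\begin{proof}
Write $\mathrm{gr}_s=U_s/U_{s-1}$. The variety $\widetilde E_\bn$ is a subbundle of the trivial bundle with fibre $E$ over the variety of flags. So the virtual tangent bundle of $\pi_\bn$ is
$$\sum_{s<s',\ s'\equiv s}\Hom(\mathrm{gr}_s,\mathrm{gr}_{s'})-\sum_{s<s',\ s'\equiv s-1}\Hom(\mathrm{gr}_s,\mathrm{gr}_{s'}),$$
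with congruences modulo $p$. On $F$, all the $\mathrm{gr}_s$ in round $t$ are isomorphic to $G_t=\bar U_t/\bar U_{t-2}$.

Consider two rounds $t<t'$. If both are even, then $\Hom(G_t,G_{t'})$ occurs $p-1$ times in the first sum and $p-2$ times in the second. If both are odd, it occurs once, in the first sum. If their parities differ, it occurs once, in the second sum. No pair $s<s'$ within one round contributes. So the virtual tangent bundle is
$$\chi(G_\bullet)=\sum_{t,t'}g(t'-t)\Hom(G_t,G_{t'}),\qquad g(u)=\begin{cases}(-1)^u&u>0,\\0&u\le0.\end{cases}$$
The same calculation for $\bn^0$ gives $\chi(V_\bullet)$. By Lemma \ref{lem:point}, $\dim S=-\operatorname{rk}\chi(V_\bullet)$. Since $TS$ and $\chi(V_\bullet)$ are trivial,
$$T\widetilde S_{\bn^1}|_F=\chi(G_\bullet)-\chi(V_\bullet).$$

Now substitute $G_t=V_t-P_t+P_{t-2}$. The coefficient of $\Hom(V_s,P_t)$ is $g(t+2-s)-g(t-s)$, which equals $1$ for $s=t$ and $-1$ for $s=t+1$. The coefficient of $\Hom(P_t,V_s)$ is $g(s-t-2)-g(s-t)$, which equals $1$ for $s=t+1$ and $-1$ for $s=t+2$. The coefficient of $\Hom(P_t,P_{t+u})$ is $2g(u)-g(u+2)-g(u-2)$, which equals $1,-1,-1,1$ for $u=-1,0,1,2$. All other coefficients vanish. As $V_t-V_{t+1}=M_t$ for $t\ge1$, we obtain
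$$T\widetilde S_{\bn^1}|_F=\sum_t\Hom(M_t+P_{t-2}+P_{t+1}-P_t,\,P_t)+\sum_t\Hom(P_t,\,M_{t+1}-P_{t+1}).$$
By Lemma \ref{lem:tower}, the first sum is $TF$. The second sum is the class in the statement.

Finally, put $A=2a_1+2\sum_{j\ge2}(a_j+2)$. Then $\dim F=A+2+4(m-1)$ and $\operatorname{rk}\mathcal N=A+4(m-2)+6$. These numbers are equal.
\end{proof}

\subsection{The Euler number}

For a virtual bundle $B-B'$ with Chern roots $b_i$ and $b'_i$, let $s_\lambda(B-B')$ be the Schur function formed from the series $\sum h_dz^d=\prod(1-b_i'z)/\prod(1-b_iz)$. If $\lambda$ fits in the rectangle $(a,a)$, write $\lambda^c=(a-\lambda_2,a-\lambda_1)$.

\begin{lemma}\label{lem:T}
Let $a\ge2$, and let $Q$ be the rank two quotient bundle on the Grassmannian of $\C^{a+2}$. The matrix of the numbers
$$\int s_{\lambda^c}(Q\oplus Q)\,s_{\lambda'}(Q),\qquad\lambda,\lambda'\in\{(2),(1,1)\},$$
taken in this order, is the matrix $T_a$ of \eqref{eq:T}.
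\end{lemma}
\begin{proof}
The integral is the coefficient of $s_{\lambda'^c}(Q)$ in $s_{\lambda^c}(Q\oplus Q)$. This is the sum $\sum_{\alpha,\beta}c^{\lambda^c}_{\alpha\beta}c^{\lambda'^c}_{\alpha\beta}$ of products of Littlewood--Richardson coefficients. Here $\alpha,\beta$ have at most two rows and $|\alpha|+|\beta|=2a-2$.

Put $u=\alpha_1-\alpha_2$ and $u'=\beta_1-\beta_2$. For given $u\equiv u'\pmod 2$ there are $\max(0,a-\frac{u+u'}2)$ such pairs. By the Clebsch--Gordan rule, the partition $(a-1,a-1)$ occurs in $s_\alpha s_\beta$ exactly when $u=u'$. The partition $(a,a-2)$ occurs exactly when $u=u'\ge1$ or $|u-u'|=2$. The multiplicities are one. So the lower right entry is $\sum_{u=0}^{a}(a-u)=\binom{a+1}2$, the off-diagonal entries are $\binom a2$, and the upper left entry is $\binom a2+2\binom a2$.
\end{proof}

\begin{proposition}\label{prop:euler}
We have $\int_Fe(\mathcal N)=\pm C(\ba)$, where $C(\ba)=(T_{a_1}\cdots T_{a_m})_{22}>0$.
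\end{proposition}
\begin{proof}
By Lemma \ref{lem:normal}, $e(\mathcal N)=\pm\prod_je(R_j\otimes L_j^*)\,c_2(Q_j)^{w(3j+2)}$. We first integrate over the $R_j$.

Let $R$ be the rank two quotient bundle on the Grassmann bundle of a bundle $B$. The push-forward of $e(R\otimes L^*)$ is $s_{(d,d)}(B-L)$, where $d=\operatorname{rk}L-\operatorname{rk}B+2$. This is the Giambelli--Thom--Porteous formula (see \cite{fp}). In our case $B-L=Q_{j-1}+2Q_j-W_j$, and $W_j$ and $Q_0$ are trivial. For $j=1$ we get $s_{(a_1-1,a_1-1)}(2Q_1)$. For $j\ge2$ we get
$$s_{(a_j,a_j)}(Q_{j-1}+2Q_j)=\sum_{\lambda\subset(a_j,a_j)}s_\lambda(Q_{j-1})\,s_{\lambda^c}(2Q_j).$$

It remains to integrate over the $Q_j$. For $j\ge2$, the factor $c_2(Q_j)^2$ replaces the Grassmannian of $W_j=\C^{a_j+4}$ by that of $\C^{a_j+2}$. After this, all $m$ Grassmannians are as in Lemma \ref{lem:T}, and one factor $c_2(Q_m)=s_{(1,1)}(Q_m)$ is left over.

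Integrate over $Q_m,Q_{m-1},\dots,Q_2$ in turn. By Lemma \ref{lem:T}, the $j$-th integration takes a combination of $s_{(2)}(Q_j)$ and $s_{(1,1)}(Q_j)$ to a combination of $s_{(2)}(Q_{j-1})$ and $s_{(1,1)}(Q_{j-1})$, and it acts on the coefficients by $T_{a_j}$. Since $(a_1-1,a_1-1)=(1,1)^c$, the last integration, over $Q_1$, applies the second row of $T_{a_1}$.
\end{proof}

\section{Quiver Hecke algebras and symmetric groups}\label{sec:klr}

\subsection{Recollections}

Let $\Bbbk$ be $\C$ or $\F$. We consider finite-dimensional modules over the quiver Hecke algebras of the cyclic quiver with vertex set $\Z/p$, on which the polynomial generators act nilpotently. The character of such a module $M$ is $\ch M=\sum_\bj\dim(1_\bj M)\,\bj$, a sum over words in $\Z/p$. The sign conventions of the references below differ only by rescaling the generators by signs. We will use the following facts.

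\begin{enumerate}
\item[(Q1)] The characters of the irreducible modules are linearly independent. A shuffle product of words of the form $(i,i+1,\dots,i+d)$ is the character of a module. If $\bj$ is a concatenation of constant words of lengths $d_1,d_2,\dots$, then $d_1!\,d_2!\cdots$ divides $\dim 1_\bj M$. See \cite{kl}.

\item[(Q2)] Let $M$ be irreducible, and suppose that no word in $\ch M$ begins with $i^{d+1}$. Consider the sum of the spaces $1_\bj M$ over all words $\bj$ beginning with $i^d$, as a module for the algebra on the remaining strands. It is zero, or a direct sum of $d!$ copies of one irreducible module. See \cite[\S3.2]{kl}.

\item[(Q3)] For a word $\bj$, let $\pi_\bj:\widetilde E_\bj\to E$ be defined like $\pi_\bn$, using complete flags whose successive quotients have the degrees listed in $\bj$. Let $\mathcal L=\bigoplus_\bj\pi_{\bj*}\Bbbk$. The quiver Hecke algebra is isomorphic to $\Ext^\bullet_{G_V}(\mathcal L,\mathcal L)$, which lies in even degrees, and $1_\bj$ is the projection to $\pi_{\bj*}\Bbbk$. See \cite{vv} for $\Bbbk=\C$ and \cite{mak} in general.

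\item[(Q4)] Both $\F S_n$ and the complex Hecke algebra of $S_n$ at a primitive $p$-th root of unity are quotients of quiver Hecke algebras \cite{bk}. The character of the Specht module $S^\lambda$ is the sum of the residue sequences of the standard tableaux of shape $\lambda$. The module $S^\lambda$ is a quotient of a module whose character is the shuffle product of the residue words of the rows of $\lambda$ \cite{kmr}.
\end{enumerate}

We label the irreducible modules in (Q4) as $D^\sigma_\Bbbk$, with $\sigma$ a $p$-regular partition, as James does. Thus $D^\sigma_\Bbbk$ is a composition factor of $S^\sigma$, and it can occur in $S^\lambda$ only if $\sigma\trianglerighteq\lambda$. We rotate the quiver so that the box in row $r$ and column $s$ has residue $s-r+N-1$.

\subsection{The irreducible module attached to $x$}

For a type $\bn$, let $\bj(\bn)$ be the concatenation over $s\ge1$ of the constant words $(s-1)^{n_t}$, where $t$ is the round of $s$. We call these constant words its \emph{steps}. Put $\bj^0=\bj(\bn^0)$ and $\bj^1=\bj(\bn^1)$. Let $\Sigma$ be the shuffle product of the words $(0,1,\dots,\ell(t_r)-1)$, for $1\le r\le N$.

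We will use the following observation twice. Suppose we shuffle words, each having no two equal adjacent letters, whose lengths form a partition $\kappa$. Each of these words contributes at most one letter to a given step. Suppose also that the lengths of the steps are the column lengths of $\kappa$, in some order. There is only one $0$--$1$ matrix with row sums $\kappa$ and with these column sums. So the shuffle, if it exists, is unique up to permutations within the steps.

In particular, the coefficient of $\bj^0$ in $\Sigma$ is the product of the factorials of its step lengths. By (Q1), exactly one irreducible constituent of $\Sigma$ has $\bj^0$ in its character, and it occurs once. Call it $L_\Bbbk$.

\begin{proposition}\label{prop:L}
We have $1_{\bj^1}L_\C\neq0$. If $p$ divides $C(\ba)$, then $1_{\bj^1}L_\F=0$.
\end{proposition}
\begin{proof}
Let $i:\{x\}\to S$ be the inclusion. By (Q3), the natural map
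$$\iota:H^\bullet(i^!(\mathcal L|_S))\to H^\bullet(i^*(\mathcal L|_S))=\bigoplus_\bj H^\bullet(\pi_\bj^{-1}(x),\Bbbk)$$
is a map of modules. The even and odd parts of the target are submodules.

A torus acts on $\pi_\bj^{-1}(x)$ by multiplying $v_{r,s}$ by $z_rz^s$. Its fixed points are the coordinate flags, which correspond to the shuffles that produce $\bj$. So the character of the even part minus the character of the odd part is $\Sigma$.

The map $\widetilde E_{\bj(\bn)}\to\widetilde E_\bn$ is a product of bundles of complete flags. By the Leray--Hirsch theorem, the $\bj(\bn)$-component of $\iota$ is a nonzero direct sum of shifted copies of the map
$$H^\bullet_{\pi_\bn^{-1}(x)}(\widetilde S_\bn,\Bbbk)\to H^\bullet(\pi_\bn^{-1}(x),\Bbbk).$$
For $\bn^0$, this map is the identity of $\Bbbk$ in degree zero, by Lemma \ref{lem:point}. So $\bj^0$ does not occur in the odd part, and it does not occur in the cokernel of $\iota$. Hence $L_\Bbbk$ is a composition factor of $\operatorname{im}\iota$.

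For $\bn^1$, the Thom isomorphism identifies the displayed map with multiplication by $e(\mathcal N)$ on $H^\bullet(F,\Bbbk)$. Since $\operatorname{rk}\mathcal N=\dim F$, Proposition \ref{prop:euler} shows that it is nonzero exactly when $C(\ba)\neq0$ in $\Bbbk$. This proves the statement about $\F$.

For the statement about $\C$, it suffices to show that $\operatorname{im}\iota$ is irreducible. There are finitely many nilpotent orbits $O\subset E$, and their stabilizers are connected. By the decomposition theorem, $\mathcal L=\bigoplus_OB_O\otimes IC(O)$ for some graded vector spaces $B_O$. If $O\ne G_Vx$, then the stalk and the costalk of $IC(O)|_S$ at $x$ lie in disjoint degrees. So $\operatorname{im}\iota=B_{G_Vx}$. This is irreducible, because $\Ext^\bullet_{G_V}(\mathcal L,\mathcal L)$ contains $\mathrm{End}(B_{G_Vx})$.
\end{proof}

\subsection{Passing to symmetric groups}

From now on $\rho=(N-1,\dots,1,0)$ and $c=(p-1)\rho$. Define a $p$-regular partition $\mu$ by
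$$\mu_r=c_r+\ell(t_r).$$
In row $r$, the boxes of $\mu/c$ have residues $0,1,\dots,\ell(t_r)-1$.

The $u$-th \emph{ladder} consists of the boxes $(r,s)$ with $s+(p-1)(r-1)=u$. They all have the same residue. The diagram of $c$ is the union of the first $(p-1)(N-1)$ ladders. Let $\bc$ be the residue word obtained by adding these ladders in turn, and regard each ladder as a step.

\begin{lemma}\label{lem:core}
Suppose that the residue sequence of a standard tableau begins with the first $u-1$ steps of $\bc$. Then the corresponding entries fill the first $u-1$ ladders. If the $u$-th ladder has residue $i$ and size $d$, then these entries are not followed by $i^{d+1}$.
\end{lemma}
\begin{proof}
The addable boxes of the union of the first $u-1$ ladders are the boxes of the $u$-th ladder and at most one more box, in the first column. That box lies in one of the ladders $u+1,\dots,u+p-1$, so its residue is not $i$. Adding a box of residue $i$ creates no new addable box of residue $i$. Both statements follow by induction on $u$.
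\end{proof}

\begin{theorem}\label{thm:sym}
Let $\bi=\bc\,\bj^1$. Then $1_\bi D^\mu_\C\neq0$. If $p$ divides $C(\ba)$, then $1_\bi D^\mu_\F=0$.
\end{theorem}
\begin{proof}
For a module $M$, let $1_\bc M$ be the sum of the spaces $1_{\bc\bj}M$. It is a module for the algebra on the remaining strands. By Lemma \ref{lem:core} and repeated use of (Q2), $1_\bc D^\mu_\Bbbk$ is a direct sum of copies of a single irreducible module, or zero. By Proposition \ref{prop:L}, it suffices to show that it is nonzero and that this irreducible module is $L_\Bbbk$.

The word $\bi^0=\bc\,\bj^0$ is obtained by adding the boxes of $\mu$ ladder by ladder. Every step meets an initial segment of the rows. So the step lengths are the column lengths of $\mu$, in some order. A standard tableau of shape $\lambda$ with residue sequence $\bi^0$ gains at most one box in each row at each step, so $\lambda\trianglelefteq\mu$. The word $\bi^0$ occurs in some composition factor $D^\sigma_\Bbbk$ of $S^\mu$, and hence in $S^\sigma$. Then $\mu\trianglelefteq\sigma\trianglelefteq\mu$. So $\bj^0$ occurs in $1_\bc D^\mu_\Bbbk$.

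By (Q4), $D^\mu_\Bbbk$ is a composition factor of a module $M$ whose character is the shuffle product of the rows of $\mu$. The character of $1_\bc M$ is a sum over the ways of forming $\bc$ from initial parts of the rows. Each term is the shuffle product of the remaining parts, so it is the character of a module. By the uniqueness of the shuffle producing $\bi^0$, the word $\bj^0$ occurs only in the terms in which row $r$ contributes exactly $c_r$ letters to $\bc$. These terms are equal to $\Sigma$. So $L_\Bbbk$ is the only composition factor of $1_\bc M$ in which $\bj^0$ occurs.
\end{proof}

\section{Irreducible representations of $GL_N$}\label{sec:gl}

\subsection{Tilting modules}

In this section we assume that $p\ge2N-2$. Let $G=GL_N(\F)$, with Frobenius kernel $G_1$. Write $\chi(\sigma)$ for the Weyl characters, $T(\sigma)$ for the indecomposable tilting modules, and $[1]$ for the Frobenius twist. A subscript $\zeta$ refers to the quantum group. Let $\langle\, ,\rangle$ be the bilinear form for which the $\chi(\sigma)$ are orthonormal. In both settings it is the Euler form $\sum(-1)^i\dim\Ext^i$.

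Every dominant weight can be written uniquely as $\lambda+p\nu$, where $\nu$ is dominant and the numbers $\lambda_r-\lambda_{r+1}$ and $\lambda_N$ lie in $\{0,\dots,p-1\}$. Put $\tau(\lambda)=c+w_0\lambda$. We need three standard results.

\begin{enumerate}
\item[(T1)] Let $\sigma$ and $\kappa$ be partitions with at most $N$ rows, with $\sigma$ $p$-regular. The coefficient of $\chi(\kappa)$ in $\ch T(\sigma)$ is $[S^\kappa:D^\sigma_\F]$. Its coefficient in $\ch T_\zeta(\sigma)$ is $[S^\kappa:D^\sigma_\C]$. See \cite{don1,don2}.

\item[(T2)] The module $T(\sigma)$ is projective over $G_1$ exactly when $\sigma-c$ is dominant. We have $T(c+\lambda+p\nu)\cong T(c+\lambda)\otimes T(\nu)^{[1]}$. The module $T(c+\lambda)$ maps onto $L(\tau(\lambda))$, and it is the projective cover of this module over $G_1$. See \cite[II.E.8, II.E.9]{jan}; here we use $p\ge2N-2$.

\item[(T3)] The module $T_\zeta(\sigma)$ is projective exactly when $\sigma-c$ is dominant. The module $T_\zeta(c+\lambda+p\nu)$ is the projective cover of the irreducible module with character $\ch L_\zeta(\tau(\lambda))\,\chi(\nu)^{[1]}$. See \cite{apw,and}.
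\end{enumerate}

\subsection{Detecting one irreducible character}

\begin{theorem}\label{thm:crit}
Suppose that $p\ge2N-2$ and that $p$ divides $C(\ba)$. Then Lusztig's formula fails for the weight $\tau_J$ of $SL_N$, where $J=\{N+1-r\mid t_r\text{ is odd}\}$.
\end{theorem}
\begin{proof}
For a word $\bj$ of length $d=|\mu|-|c|$, put $f_\bj=\sum_\kappa\dim(1_{\bc\bj}S^\kappa)\,\chi(\kappa)$. The sum is over partitions with at most $N$ rows. By (Q4) it does not depend on the field, and by (T1)
\begin{equation}\label{eq:f}
f_\bj=\sum_\sigma\dim(1_{\bc\bj}D^\sigma_\F)\ch T(\sigma)=\sum_\sigma\dim(1_{\bc\bj}D^\sigma_\C)\ch T_\zeta(\sigma).
\end{equation}

By Lemma \ref{lem:core} and the Pieri rule, $\sum_\bj f_\bj$ is a positive multiple of $\chi(c)\chi(1,0,\dots,0)^d$. This is the character of the tensor product of the Steinberg module with a tilting module. Such a product is tilting, and it is projective over $G_1$, or projective in the quantum case. The coefficients in \eqref{eq:f} are nonnegative. So (T2) and (T3) show that every $\sigma$ occurring in \eqref{eq:f} has the form $c+\lambda'+p\nu'$, with $\nu'$ a partition.

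Now take $\bj=\bj^1$, and put $f=f_{\bj^1}$. If $\sigma$ occurs in \eqref{eq:f}, then some standard tableau of shape $\sigma$ has residue sequence $\bi$. The word $\bj^1$ has at most $\ell(3m+4)$ steps, and each of them adds at most one box to the first row. So $p\nu'_1\le\ell(3m+4)$, and $\nu_1'\le(3m+4)/2\le N-1$. It follows that $\nu'_1-\nu'_N+N-1\le p$. Thus $\nu'$ lies in the closure of the lowest alcove, and $T(\nu')$ is the Weyl module $\Delta(\nu')$.

Write $\mu=c+\lambda+p\nu$ and $\tau=\tau(\lambda)$. Distinct $\lambda'$ give weights $\tau(\lambda')$ that are distinct modulo $p$. So (T2) and the Lyndon--Hochschild--Serre spectral sequence for $G_1\subset G$ give
$$\Ext^i_G\bigl(T(c+\lambda')\otimes\Delta(\nu')^{[1]},\,L(\tau)\otimes\nabla(\nu)^{[1]}\bigr)=\begin{cases}\Ext_G^i(\Delta(\nu'),\nabla(\nu))&\text{if }\lambda'=\lambda,\\0&\text{otherwise,}\end{cases}$$
where $\nabla(\nu)$ is the dual Weyl module. Taking Euler characteristics and using \eqref{eq:f}, we find
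$$\langle f,\ \ch L(\tau)\,\chi(\nu)^{[1]}\rangle=\dim1_\bi D^\mu_\F.$$
In the same way, (T3) gives
$$\langle f,\ \ch L_\zeta(\tau)\,\chi(\nu)^{[1]}\rangle=\dim1_\bi D^\mu_\C.$$
By Theorem \ref{thm:sym}, the first number is zero and the second is not. Hence $\ch L(\tau)\ne\ch L_\zeta(\tau)$.

The weight $\tau$ is restricted, and $\tau+\rho\equiv w_0\lambda\pmod p$. Also $\lambda_r\equiv\ell(t_r)$, which is $1$ modulo $p$ if $t_r$ is odd and $0$ if $t_r$ is even. So the restriction of $\tau$ to $SL_N$ is $\tau_J$. Both modules are homogeneous of the same degree, so their characters remain different on $SL_N$.
\end{proof}

\section{Exceptional primes}\label{sec:primes}

We now take $a_j=2$ for all even $j$. The number of $r$ with $t_r$ odd is then
$$k=1+3(m-1)+(m-3)+3+w(3m+4)=4m-2+w(3m+4).$$
If all $a_j\le M$, then the number of $r$ with $t_r$ even and positive is at most $m(M+6)$. Since $w(0)$ and $w(3m+4)$ are arbitrary, Theorem \ref{thm:crit} has the following consequence.

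\begin{lemma}\label{lem:pad}
Suppose that $2\le a_j\le M$ for all $j$, that $a_j=2$ for even $j$, and that $p$ divides $C(\ba)$. If $k\ge4m-2$, $N-k\ge m(M+6)$ and $p\ge2N-2$, then $p$ is exceptional for $\Gr(k,N)$. \qed
\end{lemma}

\subsection{Three factors}

From \eqref{eq:T} we compute
\begin{equation}\label{eq:three}
C(a,2,b)=\frac{ab}4\begin{pmatrix}a-1&a+1\end{pmatrix}\begin{pmatrix}3&1\\1&3\end{pmatrix}\begin{pmatrix}b-1\\b+1\end{pmatrix}=ab\,(2ab+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $\ba=(a,2,b)$ and $w(0)=w(13)=0$. In increasing order, the numbers $t_r$ are $1,4,7,8,10,11$, with multiplicities $1,\ a+2,\ 6,\ 2,\ b+4,\ 3$. So $N=a+b+18$ and $J=\{1,\ a+4,\dots,a+9,\ N-2,N-1,N\}$. By \eqref{eq:three} and Theorem \ref{thm:crit}, the characters of $L(\tau_J)$ and $L_\zeta(\tau_J)$ differ. Since the first is bounded by the second, the dimensions differ as stated.
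\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $M<p$. By Weil's bound for Kloosterman sums, the number of solutions of $2ab\equiv-1\pmod p$ with $2\le a,b\le M$ is
$$(M-1)^2/p+O(p^{1/2}\log^2p);$$
see \cite{shp}. This is positive when $M$ is a suitable constant multiple of $p^{3/4}\log p$. Apply Lemma \ref{lem:pad} with $m=3$, using $N-k\ge N/2$.
\end{proof}

\subsection{Many factors}

We have $\det T_a=a^2(a-1)(a+2)/2$. Put
$$h_a=(T_aT_2)^2/\det(T_aT_2)\in SL_2(\mathbb Q).$$
For $2\le a<p-2$ this matrix can be reduced modulo $p$.

The matrices $h_2$ and $h_3$ lie in $SL_2(\Z[1/30])$, and both are hyperbolic. The eigenlines of $h_2$ are spanned by $(1,\pm1)$. The eigenlines of $h_3$ are those of $T_3T_2=3\left(\begin{smallmatrix}10&6\\5&7\end{smallmatrix}\right)$, and they are irrational. So the identity component of the Zariski closure of $\Gamma=\langle h_2,h_3\rangle$ contains two maximal tori with no common eigenline, and it is therefore $SL_2$. By strong approximation \cite{nori}, $\Gamma$ maps onto $SL_2(\F_p)$ for all large $p$.

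\begin{lemma}\label{lem:word}
Let $p>5$ and $3\le M<p-2$. Suppose that every element of $PSL_2(\F_p)$ is a product of at most $u$ of the matrices $h_a$ with $2\le a\le M$. Then there is a sequence $\ba$ as in Lemma \ref{lem:pad}, of odd length $m$ with $3\le m\le4u+1$.
\end{lemma}
\begin{proof}
Since $PSL_2(\F_p)$ is transitive on the projective line, it contains an element $h$ with $(hT_2)_{22}=0$. We have $h\neq1$, because $(T_2)_{22}=3$. Write $h=h_{b_1}\cdots h_{b_v}$ with $1\le v\le u$, and take
$$\ba=(b_1,2,b_1,2,\ b_2,2,b_2,2,\ \dots,\ b_v,2,b_v,2,\ 2).$$
Modulo $p$, the product $T_{a_1}\cdots T_{a_m}$ is a scalar multiple of $hT_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We may assume that $\varepsilon<1$. Put $M=\lceil p^{\varepsilon/2}\rceil$. Let $A\subset PSL_2(\F_p)$ consist of the identity and the images of $h_2,\dots,h_M$. It is a generating set when $p$ is large. We have
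$$\operatorname{tr}h_a=\frac{(7a-4)^2}{4(a-1)(a+2)}-2.$$
Modulo $p$, this is a nonconstant rational function of degree at most two. So $|A|\ge(M-1)/4$.

We use Helfgott's growth theorem \cite{hel}, in the form given in \cite{ps}. There are absolute constants $\eta,\eta'>0$ such that every generating set $B$ of $PSL_2(\F_p)$ satisfies $B^3=PSL_2(\F_p)$ or $|B^3|\ge\eta'|B|^{1+\eta}$. Apply this to $A,A^3,A^9,\dots$, all of which contain $A$. For large $p$ we get $A^u=PSL_2(\F_p)$, with $u$ depending only on $\varepsilon$.

Put $k_\varepsilon=16u+2$. For large $p$ we have $N-k\ge p^\varepsilon/2\ge(4u+1)(M+6)$. So Lemmas \ref{lem:word} and \ref{lem:pad} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Since $\Gamma$ is Zariski dense in $SL_2$, the Cayley graphs of $SL_2(\F_p)$ for the generators $h_2^{\pm1},h_3^{\pm1}$ form a family of expanders \cite[Theorem 1]{sgv}. For any subset $B$ and any element $h$, we have $|hB\setminus B|=|h^{-1}B\setminus B|$. Hence there is $\eta>0$ such that
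$$|B\cup h_2B\cup h_3B|\ge(1+\eta)|B|$$
whenever $B$ contains at most half of the group.

So the positive words in $h_2,h_3$ of length $O(\log p)$ represent more than half of the group. Their pairwise products represent all of it. Apply Lemmas \ref{lem:word} and \ref{lem:pad} with $M=3$ and $u=O(\log p)$, using $N-k\ge k$.
\end{proof}

\section{Further directions}

\subsection{The smallest $k$}
We have not determined the least $k$ for which $\Gr(k,N)$ has exceptional primes larger than $2N$. Theorem \ref{thm:explicit} shows that it is at most $10$. In particular, we do not know how far a description of the tilting bundle in the style of \cite{tseu} can be carried with only small denominators.

\subsection{The true characters}
Our argument shows that $L(\tau_J)$ is smaller than predicted, but it does not compute its character. The number $2ab+1$ is a polynomial in the lengths of the gaps of $J$. It would be interesting to know whether, for fixed $k$, all large exceptional primes divide the values of finitely many such polynomials. If so, the characters for fixed $k$ might admit a finite description, which would replace the crossingless matchings of \cite{an} on this side of symplectic duality.

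\end{document}
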